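\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amssymb,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\Rot}{\mathsf J}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\title{Failure of the Mumford--Shah conjecture for cohesive fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
By the recent solution of the Mumford--Shah conjecture, a minimizing brittle
crack in planar antiplane shear is a locally finite union of arcs. We prove
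that this statement is false in Barenblatt's cohesive model, for every smooth
cohesive law of finite strength. In any dimension, a minimizing cohesive
crack has no $C^1$ front. In a notched bar under a small load, the crack of
every minimizer has infinite upper length density at an interior point. For
laws such as $\tanh s$, the crack even has infinite length near every point
of a set of positive length, so that the De Giorgi--Carriero--Leaci existence
theorem fails as well. The proofs combine the strength bound on the stress
with a Hopf-type estimate ahead of the crack.
\end{abstract}
\maketitle

\section{Introduction and main results}

Without its fidelity term, the Mumford--Shah functional \cite{MS} is the
energy of a brittle body in antiplane shear: every unit of crack has the same
cost, however small its opening. Its planar minimizers are now understood.
Their jump set is essentially closed and of finite length \cite{DGCL}.
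Deangelis \cite{Dea} has proved that it is a locally finite union of $C^1$
arcs, which meet in triple junctions or end at free tips; see also \cite{OAI}.

The other basic model of fracture is due to Barenblatt \cite{Bar} and Dugdale
\cite{Dug}. In it the cost of the crack depends on the opening $s=u^+-u^->0$:
\begin{equation}\label{eq:E}
 \mathcal E(u;U)=\frac12\int_U|\nabla u|^2\dd x
       +\int_{J_u\cap U}g(s)\dd\HH^{n-1}.
\end{equation}
The \emph{cohesive law} $g$ is concave and vanishes at zero. Its slope at zero
is the strength of the material, which we normalize to one. The cohesive
forces remove the stress singularity at the tip, and in the classical picture
the crack closes there in a smooth cusp. One might therefore expect
cohesive cracks to be at least as regular as brittle ones. We show that the
opposite is true: when the path is free, the classical tip does not occur.

\subsection*{Background and earlier results}

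The energy \eqref{eq:E} is not lower semicontinuous. Its relaxation,
computed by Bouchitt\'e, Braides and Buttazzo \cite{BBB}, is
\begin{equation}\label{eq:F}
 \mathcal F(u;U)=\int_U W(\nabla u)\dd x+|D^cu|(U)
       +\int_{J_u\cap U}g(s)\dd\HH^{n-1},
\end{equation}
where $W(\xi)=|\xi|^2/2$ for $|\xi|\le1$ and $W(\xi)=|\xi|-1/2$ otherwise.
It allows diffuse inelastic strain in addition to jumps. In one dimension,
strict concavity of $g$ excludes the diffuse part \cite{BDG}. In higher
dimensions little is known; see the discussion in \cite{CF}.

Two earlier works are closest to this one. Dal Maso and Garroni \cite{DG}
showed that the gradient of a smooth local minimizer does not exceed the
strength. Caffarelli, Cagnetti and Figalli \cite{CCF} studied cracks confined
to a prescribed hyperplane, and proved optimal regularity of the displacement
and regularity of the front near nondegenerate points. Our results show that
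the latter picture depends on the confinement. There is also a classical
precedent in perfect plasticity, which corresponds to $g(s)=s$: the inelastic
zone ahead of a notch in antiplane shear is a two-dimensional region and not
a strip \cite{HM}.

\subsection*{Main results}

Throughout, $g\colon[0,\infty)\to[0,\infty)$ is concave and nondecreasing, and
\begin{equation}\label{eq:law}
 s-C_0s^q\le g(s)\le s\qquad(s\ge0)
\end{equation}
for some $q>1$. This condition persists when $q$ is lowered. Every law that
is $C^{1,1}$ near zero, such as $1-e^{-s}$ or $s/(1+s)$, satisfies it with
$q=2$. The laws $\tanh s$, $\arctan s$ and $\min\{s,1\}$ satisfy it with
$q=3$. We write $g'$ for the left derivative and fix $s_*>0$ with
$g'\ge1/2$ on $(0,s_*]$.

A function $u\in BV_{\rm loc}(\Omega)$, $\Omega\subset\R^n$, is a \emph{local
minimizer} if $\mathcal F(u;U)\le\mathcal F(w;U)$ whenever $U\Subset\Omega$ is
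open and $w-u\in BV$ has compact support in $U$. Its \emph{stress},
\emph{inelastic strain} and \emph{crack} are
\[
 \sigma=\frac{\nabla u}{\max\{1,|\nabla u|\}},\qquad
 P=Du-\sigma\dd x,\qquad K=\supp P .
\]
For $U$ open, the \emph{size of the crack} in $U$ is
$L(U)=\HH^{n-1}(J_u\cap U)$ if $P\res U$ is concentrated on $J_u$, and
$L(U)=\infty$ otherwise. The diffuse part of $Du$ does not charge sets of
finite $\HH^{n-1}$ measure, so $L(U)\le\HH^{n-1}(K\cap U)$.

\begin{theorem}[No regular front]\label{thm:front}
Let $n\ge2$, $q>5/3$, and let $u$ be a local minimizer. Suppose that near
$x_0$ the set $K$ is contained in a $C^1$ hypersurface with boundary $\Gamma$,
and that $x_0\in\partial\Gamma$. Then $x_0\notin K$.
\end{theorem}

In the plane this excludes loose ends. The exponent $5/3$ is optimal for the
first-order conditions used in the proof (Remark~\ref{rem:sharp}). It is also
the exponent of the law that arises from the phase-field model in \cite{BCI}.

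The next result assumes no regularity of $K$. Let $n=2$ and let $\Rot$ be the
rotation by $90^\circ$. Since $\dv\sigma=0$, there is locally a \emph{stream
function} $\psi$ with $\nabla\psi=\Rot\sigma$. Along a smooth, suitably
oriented arc of the crack, $\psi$ increases at the rate $g'(s)$. We therefore
call $x_0\in K$ a \emph{stopping point} if, in some disc $B$ centered at $x_0$,
all openings are at most $s_*$ and $\psi\le\psi(x_0)$ on $K\cap B$. We call it
\emph{degenerate} if the stress ahead of it is constant and exactly critical.
More precisely, this means that for some unit vector $e$ and some $\rho>0$,
the open segment from $x_0$ to $x_0+\rho e$ has a neighborhood which avoids
$K$ and on which $\nabla\psi=e$.

\begin{theorem}[Structure at a stopping point]\label{thm:stop}
Let $n=2$ and let $x_0$ be a nondegenerate stopping point of a local minimizer.
\begin{enumerate}[label=\textup{(\roman*)}]
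\item If $q\ge2$, then $\limsup_{r\to0}L(B_r(x_0))/r=\infty$.
\item If $q\ge7/3$, then $L(B_r(x_0))=\infty$ for every small $r>0$.
\item If $q\ge3$, then every neighborhood of $x_0$ meets the closed set
\[
 \Sigma=\{x:\ L(B_\rho(x))=\infty\text{ for every small }\rho>0\}
\]
in a set of positive $\HH^1$ measure.
\end{enumerate}
\end{theorem}

Stopping points occur in the most standard test problem. Consider the notched
bars
\[
 \Omega_R=\{x\in\R^2:\ |x_1|<R,\ (\tfrac12-|x_1|)_+<x_2<2\},
\]
and the problem
\begin{equation}\label{eq:notch}
 \min\bigl\{\mathcal F(u;\Omega_2):\ u\in BV(\Omega_2),\
       u=\pm\delta\text{ where }\pm x_1>1\bigr\}.
\end{equation}

\begin{theorem}[Failure of the conjecture]\label{thm:notch}
There is $\delta_0>0$, depending only on $g$, such that for
$0<\delta<\delta_0$ problem \eqref{eq:notch} has a solution, and for every
solution $u$, either $u$ or $-u$ has a nondegenerate stopping point in
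$\Omega_1$. Consequently, if $q\ge2$, then $K$ is not a locally finite union of
$C^1$ arcs in $\Omega_1$. If $q\ge7/3$, then $K$ does not have locally finite
length in $\Omega_1$.
\end{theorem}

The same conclusions hold for minimizers of the unrelaxed energy
\eqref{eq:E} (Remark~\ref{rem:unrelaxed}). Thus, for $q\ge7/3$, minimization
over closed cracks of finite length has no solution.

The results have the following limits. For $2\le q<7/3$, which includes
the case $g''(0)<0$, we prove infinite density but not infinite length. We do
not decide whether the irregularity consists of infinitely many branches or
of diffuse strain. We also make no progress on the two main remaining brittle
problems, namely the Mumford--Shah functional in higher dimensions and planar
elasticity without a connectedness assumption (see \cite{LLN} for the connected
case).

\subsection*{Outline of the proof}

The second variations of \cite{Dea} are not used here. The obstruction is of
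first order. The traction on the crack is $g'(s)=1-O(s^{q-1})$, while
$|\sigma|\le1$. The tangential stress on either face is therefore $O(s^a)$,
where $a=(q-1)/2$, and so the crack can only close slowly:
\[
 |\nabla s|\le Cs^a .
\]
On the other hand, if $e$ is the stress at the tip, then $1-e\cdot\sigma$ is
nonnegative and harmonic off $K$. It cannot vanish faster than the square root
of the distance $d$ from the tip, which forces $s$ to be of order at least
$d^{3/2}$. The two requirements are incompatible when $a>1/3$.

For a general planar crack, the stream function replaces arclength. Testing
with truncations of $\psi$ shows that $\curl\sigma$ has mass $O(r^2)$ in discs
$B_r$ centered at a stopping point of finite density. The Herglotz
representation then shows that $1-e\cdot\sigma$ blows up to a nonzero linear
function on the half-plane ahead of the crack. Finite density leaves too
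little curl near the edge of this half-plane to prevent that function from
becoming negative behind it.

Section~\ref{sec:first} derives the first-order conditions.
Section~\ref{sec:core} proves the three theorems.

\section{Reduction to first-order conditions}\label{sec:first}

We use the standard theory of $BV$ functions \cite{AFP}, and orient the normal
$\nu$ to $J_u$ so that the jump part of $Du$ is $s\nu\,\HH^{n-1}\res J_u$.
Put $a=(q-1)/2$. Concavity gives $g'(s)\ge(g(2s)-g(s))/s$, so
\eqref{eq:law} yields
\begin{equation}\label{eq:slope}
 0\le g'(s)\le1,\qquad 1-g'(s)\le Cs^{2a}.
\end{equation}
Let $\theta=g'(s)$ on $J_u$ and $\theta=1$ elsewhere. In the next three lemmas
$u$ is a local minimizer.

\begin{lemma}[Equilibrium]\label{lem:eq}
We have $|\sigma|\le1$, $\dv\sigma=0$, and
\begin{equation}\label{eq:eq}
 -\int u\,\sigma\cdot\nabla\chi\ \ge\ \int\chi|\sigma|^2+\int\chi\,\theta\dd|P|
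 \qquad\text{for all } \chi\in C^1_c(\Omega),\ \chi\ge0 .
\end{equation}
In particular, $u$ is harmonic off $K$.
\end{lemma}

\begin{proof}
Since $\sigma=\nabla W(\nabla u)$, smooth variations give $\dv\sigma=0$. Next
compare $u$ with $(1-t\chi)u$ and let $t\downarrow0$. The difference quotients
of the surface term are bounded by $\chi g(s)$, by concavity. Dominated
convergence gives
\[
 0\le-\int\sigma\cdot(\chi\nabla u+u\nabla\chi)-\int\chi\dd|D^cu|
     -\int_{J_u}\chi\,s\,g'(s)\dd\HH^{n-1}.
\]
This is \eqref{eq:eq}, because
$\sigma\cdot\nabla u=|\sigma|^2+|\nabla u-\sigma|$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $B\Subset\Omega$ be a ball. Suppose that the inner and outer traces of $u$
on $\partial B$ coincide and take values in a closed interval $I$ of length
less than $s_*$. Then $u\in I$ almost everywhere in $B$.
\end{lemma}

\begin{proof}
Let $w$ be obtained by truncating $u$ to $I$ inside $B$. No term of
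\eqref{eq:F} increases. Since $g$ is strictly increasing on $[0,s_*]$, every
jump that is shortened becomes strictly cheaper. Minimality and the chain rule
therefore give $Dw=Du$, and hence $w=u$.
\end{proof}

We recall a theorem of Chambolle, Giacomini and Ponsiglione
\cite[Theorem~3.1]{CGP}: if $u\in SBV$, $\nabla u\in L^\infty$ and
$\HH^{n-1}(J_u)<\infty$, then $\curl\nabla u$ is a measure and
$|\curl\nabla u|\le c_n\|\nabla u\|_\infty\HH^{n-1}\res J_u$. Equilibrium
improves this bound by a power of the opening.

\begin{lemma}[The crack closes slowly]\label{lem:curl}
If $L(U)<\infty$, then $\curl\sigma$ is a measure in $U$ and
\begin{equation}\label{eq:curl}
 |\curl\sigma|\le Cs^a\,\HH^{n-1}\res J_u ,
\end{equation}
where $C$ depends only on $n$ and $g$.
\end{lemma}

\begin{proof}
In $U$ we have $u\in SBV_{\rm loc}$ and $\nabla u=\sigma$. Thus
$\curl\sigma=\omega\,\HH^{n-1}\res J_u$ for a bounded two-form $\omega$.
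For $\HH^{n-1}$-almost every $x\in J_u$, the blow-ups at $x$ of $u$, of
$\curl\sigma$ and of $\theta|P|$ converge respectively to the pure jump
$u_\infty$ with values $u^\pm(x)$, to $\omega(x)\HH^{n-1}\res\nu^\perp$, and to
$\theta(x)s(x)\HH^{n-1}\res\nu^\perp$. Fix such a point, and let
$\sigma_\infty$ be a weak$^*$ limit of $\sigma(x+r\,\cdot)$ as $r\to0$. Then
\[
 |\sigma_\infty|\le1,\qquad\dv\sigma_\infty=0,\qquad
 \curl\sigma_\infty=\omega(x)\,\HH^{n-1}\res\nu^\perp .
\]
The last two-form is closed, so $\omega(x)=\nu\wedge\tau$ for some vector
$\tau\perp\nu$. The field $\sigma_\infty-\tau\mathbf 1_{\{y\cdot\nu>0\}}$ is
bounded, divergence-free and curl-free, hence constant. So $\sigma_\infty$
takes two values $\sigma^\pm$, with $\sigma^+-\sigma^-=\tau$.

The blow-up of \eqref{eq:eq} reads
\[
 s(x)\,(\sigma^\pm\cdot\nu)\int_{\nu^\perp}\chi
 =-\int u_\infty\,\sigma_\infty\cdot\nabla\chi
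 \ge\theta(x)s(x)\int_{\nu^\perp}\chi .
\]
Hence $\sigma^\pm\cdot\nu\ge g'(s(x))$. Since $|\sigma^\pm|\le1$, we conclude
from \eqref{eq:slope} that
$|\tau|\le2(1-g'(s(x))^2)^{1/2}\le Cs(x)^a$.
\end{proof}

Decay of the curl will be converted into an expansion of the stress by the
following elementary estimate.

\begin{lemma}\label{lem:pot}
Let $w=H+k*\mu$ in $B_R\subset\R^n$, where $H\in C^2(\overline{B_R})$, the
kernel $k$ is homogeneous of degree $1-n$ and smooth off the origin, and $\mu$
is a compactly supported measure. Suppose that
$|\mu|(B_r)\le Mr^{n-1+b}$ for all $r>0$, where $0<b\le1$. Set
\[
 e=H(0)+\int k(-\xi)\dd\mu(\xi),\qquad
 A_r=DH(0)+\int_{|\xi|>2r}Dk(-\xi)\dd\mu(\xi).
\]
Then, for small $r$,
\[
 r^{-n}\int_{B_r}|w-e-A_rx|\dd x\le Cr^b,\qquad
 |A_r|\le\begin{cases}Cr^{b-1},&b<1,\\ C\log(1/r),&b=1.\end{cases}
\]
\end{lemma}

\begin{proof}
The part of $\mu$ in $\{|\xi|\le2r\}$ contributes at most
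\[
 Cr^{1-n}|\mu|(\overline{B_{2r}})+C\int_{|\xi|\le2r}|\xi|^{1-n}\dd|\mu|
 \le Cr^b .
\]
For $|\xi|>2r$, expand $k(x-\xi)$ to first order in $x$. The remainder
contributes at most $Cr^2\int_{|\xi|>2r}|\xi|^{-n-1}\dd|\mu|\le Cr^b$. The bound
on $A_r$ follows by summing over dyadic annuli.
\end{proof}

\section{Fronts, stopping points and the notched bar}\label{sec:core}

\subsection{Regular fronts}

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Suppose that $x_0=0\in K$. Lowering $q$, we may assume $1/3<a<1/2$, so that
$b:=a/(1-a)\in(1/2,1)$. Choose coordinates in which the tangent cone of
$\Gamma$ at $0$ is $\Pi=\{x_n=0,\ x_1\le0\}$. In a small cylinder $Z$ around
$0$, the set $\Gamma$ lies in the graph $\widetilde\Gamma$ of a $C^1$ function
$h(x')$ with $|\nabla h|\le1$. The set $Z\setminus K$ is connected and
$L(Z)<\infty$.

On either side of $\widetilde\Gamma$ we have $Du=\sigma$, so $u$ is Lipschitz
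there. The difference $j(x')$ of its upper and lower traces is Lipschitz,
vanishes off $\Gamma$, and satisfies $j(0)=0$. Moreover
$\curl\sigma=-\curl P$, and $\partial_iP_n-\partial_nP_i$ is the measure
$\partial_ij\dd x'$ carried by the graph. Lemma~\ref{lem:curl} therefore gives
$|\nabla j|\le C|j|^a$ almost everywhere. Thus $|j|^{1-a}$ is Lipschitz.

Let $z=(z',h(z'))$ be close to $0$, with $j(z')=0$. Then
$|j(x')|\le C|x'-z'|^{1/(1-a)}$, so
$|\curl\sigma|(B_r(z))\le Cr^{n-1+b}$. Since $\dv\sigma=0$, the field $\sigma$
is near $0$ the sum of a harmonic field and a potential $k*\curl\sigma$ of the
type in Lemma~\ref{lem:pot}. Hence there is a vector $e(z)$ with $|e(z)|\le1$
and
\begin{equation}\label{eq:holder}
 r^{-n}\int_{B_r(z)}|\sigma-e(z)|\le Cr^b ,
\end{equation}
uniformly in $z$. In particular, $|e(z)-e(0)|\le C|z|^b$.

\subsubsection*{The stress at the front is critical}
Since $0\in K$, there are points $y'\to0$ with $j(y')\ne0$. Let $z'$ be a zero
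of $j$ nearest to $y'$, and put $d=|y'-z'|\le|y'|$ and $y=(y',h(y'))$. The
function $j$ has a constant sign on the ball of radius $d$ around $y'$, say
$j>0$. Choose $\chi\in C_c^1(B_d(y))$ with $0\le\chi\le1$, $\chi=1$ on
$B_{d/2}(y)$ and $|\nabla\chi|\le C/d$. Let $A=\{x_n>h(x')\}$. Comparing $u$
with $u-t\chi\mathbf 1_A$ as $t\downarrow0$ gives
\[
 -\int_A\sigma\cdot\nabla\chi\ge\int_{\widetilde\Gamma}\chi\,g'(j)\dd\HH^{n-1}.
\]
By \eqref{eq:holder} and the divergence theorem, the left side is at most
$|e(z)|\int_{\widetilde\Gamma}\chi+Cd^{n-1+b}$. Letting $y'\to0$, we obtain
$|e(0)|=1$.

\subsubsection*{The barrier}
The function $v=1-e(0)\cdot\sigma$ is nonnegative and harmonic in
$Z\setminus K$. If it vanished identically, then $\sigma$ would be constant,
so $\nabla j=0$ and $j=0$. Hence $v>0$ in $Z\setminus K$.

The first Dirichlet eigenfunction of $\mathbb S^{n-1}\setminus\Pi$ is the trace
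of $\operatorname{Re}\sqrt{x_1+ix_n}$, which is harmonic and homogeneous of
degree $1/2$. By exhaustion, there is a smooth domain
$D\Subset\mathbb S^{n-1}\setminus\Pi$ whose first eigenfunction $Y>0$ extends to
a harmonic function $|x|^\gamma Y(x/|x|)$ with $\gamma<b$. Near the origin, the
closed cone over $\overline D$ meets $K$ only at $0$. The maximum principle
gives $v\ge c|x|^\gamma Y$ there, with $c>0$. This contradicts
\eqref{eq:holder} at $z=0$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $g'(s)=(1-(3s/4)^{2/3})_+$, so that $q=5/3$. On the unit disc slit along
the negative real axis, consider
\[
 u=\operatorname{Im}\bigl(z-\tfrac23z^{3/2}+\tfrac12z^2\bigr).
\]
With $w=\sqrt z$ we have $|\nabla u|=|1-w+w^2|$. This is at most one on the
boundary of the right half-disc, and hence inside it. At distance $d$ from the
tip, the opening is $s=\frac43d^{3/2}$ and the traction on both faces is
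$1-d=g'(s)$. So $u$ satisfies every condition used in the preceding proof and
has a loose end. We do not claim that it is a minimizer.
\end{remark}

\subsection{Comparison for the stream function}\label{sec:stream}

From now on $n=2$. In this subsection we only assume that, in a disc,
$u\in BV_{\rm loc}$, $|\sigma|\le1$, $\dv\sigma=0$, $P=Du-\sigma\dd x$, and that
\eqref{eq:eq} holds with $\theta$ replaced by a constant $\theta_0>0$. Let
$\nabla\psi=\Rot\sigma$, so that $\Delta\psi=-\curl\sigma$ is supported in
$K=\supp P$.

Following Anzellotti \cite{Anz}, we associate with a Lipschitz function $f$
the distribution
\[
 [f](\chi)=-\int u\,(\Rot^{-1}\nabla f)\cdot\nabla\chi
           -\int\chi\,\nabla f\cdot\nabla\psi .
\]
It depends linearly and locally on $f$, and is continuous under bounded
almost-everywhere convergence of $\nabla f$. For smooth $f$ it equals
$\nabla f\cdot\Rot P$. By mollification and \eqref{eq:eq}, it is a measure, and
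\begin{equation}\label{eq:pair}
 |[f]|\le\|\nabla f\|_{L^\infty(U)}|P|\ \text{ in every open set }U,
 \qquad[\psi]\ge\theta_0|P| .
\end{equation}
If $f$ has compact support, then the total mass of $[f]$ is
$-\int\nabla f\cdot\nabla\psi$.

Let $c$ be Lipschitz with $|\nabla c|\le\lambda$. For all but countably many
$t$, the set $\{\psi-c=t\}$ is $|P|$-null. For such $t$, locality and
\eqref{eq:pair} give
\begin{equation}\label{eq:key}
 [f]\ge(\theta_0-\lambda)\,|P|\res\{f>0\},\qquad f=(\psi-c-t)_+ .
\end{equation}
Letting $t\downarrow0$, we deduce that if $\lambda\le\theta_0$ and
$(\psi-c)_+$ has compact support, then
\begin{equation}\label{eq:comp}
 \int_{\{\psi>c\}}\nabla(\psi-c)\cdot\nabla\psi\le0 .
\end{equation}
The same holds on $\{\psi<c\}$ if $(c-\psi)_+$ has compact support, as one sees
by changing the sign of $u$. In particular, $\psi$ satisfies the comparison
principle with harmonic functions whose gradient is at most $\theta_0$. This
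leads to an improvement of flatness in the spirit of Savin \cite{Sav}.

\begin{lemma}[Subcritical stress excludes cracks]\label{lem:flat}
For every $\kappa>0$ there is $\varepsilon_0>0$ with the following property. If
$l$ is affine, $|\nabla l|\le\theta_0-\kappa$, and
$|\psi-l|\le\varepsilon_0r$ in $B_r(x)$, then $P=0$ in $B_{r/2}(x)$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:comp} is invariant under the rescaling
$\psi\mapsto\psi(x+r\,\cdot)/r$. Suppose that $\zeta=\psi-l$ satisfies
$|\zeta|\le\varepsilon$ in $B_1$, with $\varepsilon$ small and
$|\nabla l|\le\theta_0-\kappa/2$. Fix a smooth function $c_0$ equal to $-2$ on
$B_{3/4}$ and to $2$ outside $B_{7/8}$. Apply \eqref{eq:comp} with
$c=l+\varepsilon c_0$. The constant vector $\nabla l$ drops out, and we get
$\|\nabla\zeta\|_{L^2(B_{3/4})}\le C\varepsilon$.

Choose $\rho\in(1/2,3/4)$ such that the Fourier coefficients of $\zeta$ on
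$\partial B_\rho$ satisfy $\sum k^2|\zeta_k|^2\le C\varepsilon^2$. Let $h$ be
the harmonic polynomial whose trace is the partial sum over $|k|\le N$. By the
Cauchy--Schwarz inequality,
\[
 |\zeta-h|\le C\varepsilon N^{-1/2}\ \text{ on }\partial B_\rho,\qquad
 |h|\le C\varepsilon\ \text{ and }\ |\nabla h|\le C\varepsilon N^{1/2}
 \ \text{ in }B_\rho .
\]
If $C\varepsilon N^{1/2}\le\kappa/2$, the comparison principle extends the
first bound to $B_\rho$. Interior estimates for $h$ then give
$|\nabla h(0)|\le C\varepsilon$ and, for $d\le1/4$,
\[
 |\zeta(y)-h(0)-\nabla h(0)\cdot y|\le C\varepsilon(d^2+N^{-1/2})
 \qquad(y\in B_d).
\]
Choose first $d$ and then $N$ so that the right side is at most
$\varepsilon d/2$. Thus the flatness is halved at scale $d$, and the slope
changes by at most $C\varepsilon$.

For small $\varepsilon_0$, this step can be iterated at each point of
$B_{r/2}(x)$. It gives $|\nabla\psi-\nabla l|\le C\varepsilon_0<\kappa$ there.
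The two inequalities in \eqref{eq:pair}, with $f=\psi$, now force $P=0$.
\end{proof}

\subsection{Stopping points}

\begin{proof}[Proof of Theorem~\ref{thm:stop}]
Normalize $x_0=0$ and $\psi(0)=0$. In a disc around $0$ we have $\psi\le0$ on
$K$, and Section~\ref{sec:stream} applies with $\theta_0=1/2$. In each case we
suppose that the conclusion fails. We may take $a=1/2$ in (i), $a=2/3$ in (ii),
and $a=1$ in (iii).

In cases (i) and (ii), $L$ is finite near $0$. So $\mu=\Delta\psi$ is a measure
satisfying \eqref{eq:curl}. In case (iii), Lemma~\ref{lem:curl} gives
$|\Delta\psi|\le C|P|$ off $\Sigma$, and $\Sigma$ is $\HH^1$-null near $0$.
Covering $\Sigma$ by small discs, we find cutoffs $0\le\chi_k\le1$ that vanish
near $\Sigma$, tend to one off $\Sigma$, and satisfy $\int|\nabla\chi_k|\to0$.
Since $\nabla\psi$ is bounded, it follows that $\mu=\Delta\psi$ is a measure in
a whole disc around $0$, with $|\mu|\le C|P|$.

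\subsubsection*{Decay of the opening}
Let $0<t\le r$, with $r$ small. Choose $t'\in(t,2t)$ so that \eqref{eq:key}
applies to
\[
 f=\bigl(\psi+t'-\tfrac14(|x|-r)_+\bigr)_+,
\]
and set $A=K\cap\{f>0\}$. Since $\psi\le0$ on $K$, we have $f\le2t$ on $K$, and
$f$ vanishes near $K\setminus B_{10r}$. We may therefore multiply $f$ by a
cutoff without changing it near $K$. The total mass of $[f]$ then equals
$\int f\dd\mu$, and \eqref{eq:key} gives
\begin{equation}\label{eq:gron}
 \tfrac14|P|(A)\le2t\,|\mu|(A),\qquad
 K\cap B_r\cap\{\psi>-t\}\subset A\subset B_{10r}.
\end{equation}
Note that $\psi>-r$ in $B_r$. In case (iii), taking $t=r$ small gives
$|P|(B_r)=0$. This contradicts $0\in K$ and proves (iii).

In the other two cases, H\"older's inequality and \eqref{eq:curl} give
$|\mu|(E)\le C|P|(E)^aL(B_{10r})^{1-a}$ for every Borel set
$E\subset B_{10r}$. Combined with \eqref{eq:gron}, this yields
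\begin{equation}\label{eq:decay}
 |P|(B_r\cap\{\psi>-t\})\le Ct^{\frac1{1-a}}L(B_{10r}),\qquad
 |\mu|(B_r)\le Cr^{\frac a{1-a}}L(B_{10r}).
\end{equation}
In case (i) we have $L(B_r)\le Cr$, and in case (ii) we have $L(B_r)\to0$. So
in both cases
\begin{equation}\label{eq:quad}
 |P|(B_r)\le Cr^3,\qquad|\mu|(B_r)\le Cr^2,
\end{equation}
and in case (ii) even $|\mu|(B_r)=o(r^2)$.

\subsubsection*{The stress at the stopping point}
Near $0$, write $\psi$ as a harmonic function plus the logarithmic potential of
$\mu$. Lemma~\ref{lem:pot}, with $b=1$, provides a vector $e$ with $|e|\le1$,
and symmetric trace-free matrices $A_r$, such that
\begin{equation}\label{eq:exp}
 r^{-2}\int_{B_r}|\nabla\psi-e-A_rx|\le Cr,\qquad|A_r|\le C\log(1/r).
\end{equation}
Since $\nabla\psi$ is bounded, Morrey's inequality gives
\begin{equation}\label{eq:morrey}
 \sup_{B_r}|\psi-e\cdot x|
 \le Cr\Bigl(r^{-2}\int_{B_r}|\nabla\psi-e|\Bigr)^{1/3}=o(r).
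\end{equation}

By \eqref{eq:quad}, $|Du|(B_r)\le Cr^2$. There is therefore a radius
$\rho\in(r/2,r)$ such that the two traces of $u$ on $\partial B_\rho$ agree and
have oscillation at most $Cr$. By Lemma~\ref{lem:trunc}, all openings in
$B_{r/2}$ are at most $Cr$. So $\theta_0$ can be taken arbitrarily close to one
in a sufficiently small disc. If $|e|<1$, then \eqref{eq:morrey} and
Lemma~\ref{lem:flat} would give $0\notin K$. Hence $|e|=1$, and after a
rotation $e=e_1$.

Set $v=1-\partial_1\psi\ge0$. By \eqref{eq:exp}, the mean over $B_r$ of the
positive part of $e_1\cdot A_rx$ is at most $Cr$. Thus $|A_re_1|\le C$. A
symmetric trace-free $2\times2$ matrix is determined by its first column, so
$|A_r|\le C$. Consequently
\begin{equation}\label{eq:lin}
 r^{-2}\int_{B_r}|\nabla\psi-e_1|\le Cr,\qquad
 |\psi(x)-x_1|\le C_1|x|^{4/3}.
\end{equation}
As $\psi\le0$ on $K$, the region $G=\{x_1>C_1|x|^{4/3}\}$ avoids $K$ near $0$.
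So $v$ is harmonic there.

\subsubsection*{Linear growth ahead of the crack}
Identify $\R^2$ with $\mathbb C$, and put $\Phi(w)=w-12C_1w^{4/3}$ for
$\operatorname{Re}w>0$. If $|\arg w|\ge7\pi/16$, then
$\operatorname{Re}\Phi(w)\ge3C_1|w|^{4/3}$. Otherwise
$\operatorname{Re}\Phi(w)\ge|w|/10$ for small $|w|$. Hence, for small $\rho$,
the map $\Phi$ sends the disc $D=\{|w-\rho|<\rho\}$ into $G$. The Herglotz
representation gives a finite measure $\omega\ge0$ on $\partial D$ with
\[
 v(\Phi(w))=\int_{\partial D}
   \frac{2\rho\operatorname{Re}w-|w|^2}{|w-\xi|^2}\dd\omega(\xi).
\]
If $\omega=0$, then $\nabla\psi=e_1$ on $\Phi(D)$, and the stopping point is
degenerate. Therefore
\[
 \Lambda:=2\rho\int|\xi|^{-2}\dd\omega(\xi)>0 .
\]
By \eqref{eq:lin} and the mean value property, the functions $v(r\,\cdot)/r$
are locally bounded in $\{x_1>0\}$, uniformly for small $r$. Fatou's lemma then
shows that $\Lambda<\infty$. For fixed $w$ in the right half-plane and small
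$r$, we have $|rw-\xi|\ge c|\xi|$ on $\partial D$. Dominated convergence and
the limit $\Phi(rw)/r\to w$ now give
\begin{equation}\label{eq:hopf}
 v(rx)/r\to\Lambda x_1\quad\text{locally uniformly in }\{x_1>0\}.
\end{equation}

\subsubsection*{The blow-up}
Define
\[
 \zeta_r(x)=\frac{\psi(rx)-rx_1}{r^2},\qquad \mu_r(E)=r^{-2}\mu(rE),
\]
so that $\Delta\zeta_r=\mu_r$. By \eqref{eq:quad} and \eqref{eq:lin}, along a
sequence $r\to0$ and after subtracting constants, $\zeta_r\to\zeta$ in
$L^1_{\rm loc}$ and $|\mu_r|\overset*\rightharpoonup m$. The measure $m$ is
supported in $\{x_1\le0\}$, and $|\Delta\zeta|\le m$. In particular
$\zeta\in W^{1,1}_{\rm loc}$. From $v\ge0$ and \eqref{eq:hopf},
\begin{equation}\label{eq:limit}
 \partial_1\zeta\le0\ \text{ in }\R^2,\qquad
 \partial_1\zeta=-\Lambda x_1\ \text{ in }\{x_1>0\}.
\end{equation}
We claim that, with $S_\varepsilon=[-\varepsilon,0]\times[-1,1]$,
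\begin{equation}\label{eq:slab}
 m(S_\varepsilon)=o(\varepsilon)\quad\text{as }\varepsilon\to0 .
\end{equation}
In case (ii) this is clear, since $m=0$.

In case (i), let $p$ and $\ell$ be weak$^*$ limits, along a further
subsequence, of the locally bounded measures $r^{-3}|P|(r\,\cdot)$ and
$r^{-1}\HH^1(J_u\cap r\,\cdot)$. We have
$\sqrt s\le\lambda s/r+r/\lambda$ for every $\lambda>0$, so \eqref{eq:curl}
gives
\begin{equation}\label{eq:cs}
 m\le C(\lambda p+\lambda^{-1}\ell)\qquad(\lambda>0).
\end{equation}
Let $O_\varepsilon=B_2\cap\{x_1>-2\varepsilon\}$. For small $r$,
\eqref{eq:lin} shows that $\psi>-3\varepsilon r$ on $rO_\varepsilon$. Hence
$p(O_\varepsilon)\le C\varepsilon^2$ by \eqref{eq:decay}. It follows that $p$
does not charge $B_2\cap\{x_1=0\}$. Letting $\lambda\to\infty$ in
\eqref{eq:cs}, we see that $m$ does not charge it either. Optimizing in
$\lambda$,
\[
 m(S_\varepsilon)=m(S_\varepsilon\cap\{x_1<0\})
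 \le C\varepsilon\,\ell(S_\varepsilon\cap\{x_1<0\})^{1/2}=o(\varepsilon).
\]
This proves \eqref{eq:slab}.

Finally, choose $\eta\in C_c^\infty(-1,1)$ with $\eta\ge0$ and $\int\eta=1$, and
put
\[
 Z(t)=\int\zeta(t,y)\eta(y)\dd y,\qquad Y(t)=\int\zeta(t,y)\eta''(y)\dd y .
\]
The function $Y$ is continuous. The distribution $Z''+Y$ is a measure whose
total variation on $[-\varepsilon,\infty)$ is at most $Cm(S_\varepsilon)$. For
$t>0$, \eqref{eq:limit} gives $Z'(t)=-\Lambda t$, and therefore $Y(0)=\Lambda$.
Integrating across the origin and using \eqref{eq:slab}, we find
\[
 Z'(-\varepsilon)=\int_{-\varepsilon}^0Y+o(\varepsilon)
 =\Lambda\varepsilon+o(\varepsilon)>0
\]
for almost every small $\varepsilon$. This contradicts $\partial_1\zeta\le0$.
\end{proof}

\subsection{The notched bar}

\begin{proof}[Proof of Theorem~\ref{thm:notch}]
Assume $2\delta<s_*$. Truncation to $[-\delta,\delta]$ does not increase the
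energy, and for truncated functions the energy controls $|Du|$. The lower
semicontinuity of $\mathcal F$ \cite[Theorem~5.4]{AFP} gives a minimizer. As in
Lemma~\ref{lem:trunc}, every minimizer $u$ satisfies $|u|\le\delta$. Hence
$\theta\ge1/2$.

Write $\Omega=\Omega_1$. Comparison with $\delta x_1$ in $\Omega$ gives
$\int_\Omega|\sigma|^2\le C\delta^2$. The stream function is Lipschitz on
$\overline\Omega$. Since $|\sigma|\le1$, Morrey's inequality gives
\begin{equation}\label{eq:osc}
 \operatorname{osc}_\Omega\psi\le C\delta^{2/3}.
\end{equation}
Variations need not vanish on the top or on the notched bottom of the bar, so
$\psi$ is constant on each of them. We normalize $\psi=0$ on the bottom.

\subsubsection*{The crack stays near the notch}
Let $y\in\overline\Omega$ satisfy $|y_1|\ge3/4$ or $y_2\ge1$. The disc
$B=B_{1/8}(y)$ avoids the notch. Let $u_0=\pm\delta$ be the datum on the
vertical side nearest to $y$. Extend $u$ from $B\cap\Omega$ to $B$ by
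reflection: evenly across the horizontal sides, and so that $u-u_0$ is odd
across the vertical side. Reflect $\sigma$ accordingly.

The extended stress is divergence-free, because the corresponding signed sum
of the reflections of a test function is an admissible variation. For every
$\chi\in C^1_c(B)$ with $\chi\ge0$, the function $u-t\chi(u-u_0)$ is also
admissible. As in Lemma~\ref{lem:eq}, it gives \eqref{eq:eq} on $\Omega$, with
$u-u_0$ in place of $u$, with $1/2$ in place of $\theta$, and with the jump
along the vertical side included in $P$. Summing over the reflections of $\chi$
gives the same inequality for the extension, whose jump on the vertical side is
doubled.

So Section~\ref{sec:stream} applies in $B$ with $\theta_0=1/2$. For small
$\delta$, \eqref{eq:osc} and Lemma~\ref{lem:flat}, with $l$ constant, show that
the extension has no inelastic strain near $y$. Thus there is no jump along the
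vertical sides, and
\begin{equation}\label{eq:conf}
 K\subset\{|x_1|\le3/4,\ x_2\le1\}.
\end{equation}

\subsubsection*{The crack is not empty}
Suppose that $K=\varnothing$. Then $\psi$ is harmonic in $\Omega$ and extends
harmonically by even reflection across the vertical sides. It is not constant,
because $u$ takes the values $\pm\delta$ on these sides. By the maximum
principle, one of $\pm\psi$ is positive in $\Omega$.

The tip of the notch is a corner of angle $3\pi/2$. In polar coordinates
$(r,\vartheta)$ centered there, with $\vartheta=0$ on the bisector, comparison
on the sector $|\vartheta|<5\pi/8$ gives
$|\psi|\ge cr^{4/5}\cos(4\vartheta/5)$ for small $r$. This contradicts the
Lipschitz continuity of $\psi$.

\subsubsection*{A nondegenerate stopping point}
The function $\psi$ does not vanish identically on $K$. Otherwise
$f_t=(\psi-t)_+-(-\psi-t)_+$ would vanish near $K$ for every $t>0$, so
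$[f_t]=0$. Letting $t\downarrow0$ would give $[\psi]=0$, contrary to
\eqref{eq:pair}.

By \eqref{eq:conf}, $\overline K$ can meet $\partial\Omega$ only on the bottom,
where $\psi=0$. After possibly replacing $u$ by $-u$, the function $\psi$
therefore attains a positive maximum over $K$ at a point $x_0\in\Omega$. This
is a stopping point.

Suppose that it is degenerate, with direction $e$. We have
$\psi(x_0+te)=\psi(x_0)+t$ for small $t>0$. By analyticity, this identity
persists until the ray meets $K$ or $\partial\Omega$. The ray cannot meet $K$
or the bottom, where $\psi\le\psi(x_0)$. By \eqref{eq:conf}, it therefore has
length at least $1/4$, which contradicts \eqref{eq:osc} for small $\delta$.

The last two assertions follow from Theorem~\ref{thm:stop}, because
$L\le\HH^1\res K$ and a finite union of $C^1$ arcs has finite upper density at
each point.
\end{proof}

\begin{remark}\label{rem:unrelaxed}
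Let $u$ minimize the unrelaxed energy $\mathcal E$ with the data
\eqref{eq:notch}, either in $SBV$ or among functions that are $W^{1,2}$ off a
closed set of finite length. Then $|u|\le\delta$ by truncation, and
$\dv\nabla u=0$. Add $t\varphi\mathbf 1_{\{x\cdot e>\tau\}}$ to $u$, where
$\varphi\in C_c^\infty(\Omega_1)$ and $|e|=1$. Since
$g(s_1+s_2)\le g(s_1)+s_2$, for almost every $\tau$ we get
\[
 \Bigl|\int_{\{x\cdot e=\tau\}}\varphi\,\nabla u\cdot e\Bigr|
 \le\int_{\{x\cdot e=\tau\}}|\varphi| .
\]
Hence $|\nabla u|\le1$, so that $\sigma=\nabla u$ and $P$ is the jump part of
$Du$. All competitors used above remain in the given class and yield the same
inequalities. The conclusions of Theorems~\ref{thm:stop} and \ref{thm:notch}
about stopping points thus apply to $u$, with $L=\HH^1\res J_u$. In particular,
for $q\ge7/3$ and small $\delta$, every minimizer in $SBV$ has
$\HH^1(J_u)=\infty$, and there is no minimizer in the second class.
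\end{remark}

\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded
variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{Anz} G.~Anzellotti, Pairings between measures and bounded functions
and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.
\bibitem{Bar} G.~I.~Barenblatt, The mathematical theory of equilibrium cracks
in brittle fracture, \emph{Adv. Appl. Mech.} 7 (1962), 55--129.
\bibitem{BCI} M.~Bonacini, S.~Conti and F.~Iurlano, Cohesive fracture in 1D:
quasi-static evolution and derivation from static phase-field models,
\emph{Arch. Ration. Mech. Anal.} 239 (2021), 1501--1576.
\bibitem{BBB} G.~Bouchitt\'e, A.~Braides and G.~Buttazzo, Relaxation results
for some free discontinuity problems, \emph{J. Reine Angew. Math.} 458 (1995),
1--18.
\bibitem{BDG} A.~Braides, G.~Dal Maso and A.~Garroni, Variational formulation
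of softening phenomena in fracture mechanics: the one-dimensional case,
\emph{Arch. Ration. Mech. Anal.} 146 (1999), 23--58.
\bibitem{CCF} L.~Caffarelli, F.~Cagnetti and A.~Figalli, Optimal regularity and
structure of the free boundary for minimizers in cohesive zone models,
\emph{Arch. Ration. Mech. Anal.} 237 (2020), 299--345.
\bibitem{CGP} A.~Chambolle, A.~Giacomini and M.~Ponsiglione, Piecewise
rigidity, \emph{J. Funct. Anal.} 244 (2007), 134--153.
\bibitem{CF} V.~Crismale and M.~Friedrich, Quasistatic evolution of
cohesive-type fracture, arXiv:2607.02261.
\bibitem{DG} G.~Dal Maso and A.~Garroni, Gradient bounds for minimizers of free
discontinuity problems related to cohesive zone models in fracture mechanics,
\emph{Calc. Var. Partial Differential Equations} 31 (2008), 137--145.
\bibitem{Dea} F.~Deangelis, Solution of the Mumford--Shah conjecture,
arXiv:2609.26732.
\bibitem{DGCL} E.~De Giorgi, M.~Carriero and A.~Leaci, Existence theorem for a
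minimum problem with free discontinuity set, \emph{Arch. Ration. Mech. Anal.}
108 (1989), 195--218.
\bibitem{Dug} D.~S.~Dugdale, Yielding of steel sheets containing slits,
\emph{J. Mech. Phys. Solids} 8 (1960), 100--104.
\bibitem{HM} J.~A.~H.~Hult and F.~A.~McClintock, Elastic-plastic stress and
strain distributions around sharp notches under repeated shear, \emph{Proc. 9th
Int. Congr. Appl. Mech.}, vol.~8, Brussels, 1957, 51--58.
\bibitem{LLN} C.~Labourie, A.~Lemenant and M.~Nahon, Regularity of planar
Griffith minimizers with connected cracks through a monotonicity formula,
arXiv:2611.09562.
\bibitem{MS} D.~Mumford and J.~Shah, Optimal approximations by piecewise smooth
functions and associated variational problems, \emph{Comm. Pure Appl. Math.} 42
(1989), 577--685.
\bibitem{OAI} OpenAI, Interior regularity of planar Mumford--Shah minimizers,
preprint, 2026, \texttt{github.com/openai/math}.
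\bibitem{Sav} O.~Savin, Small perturbation solutions for elliptic equations,
\emph{Comm. Partial Differential Equations} 32 (2007), 557--578.
\end{thebibliography}

\end{document}
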